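\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[A short proof of the thresholds for diameter 2]{A short proof of the thresholds for diameter 2 in random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random Cayley graph model $\mathcal{G}(G,p)$, the elements of a group $G$ of order $n$ become generators independently with probability $p$. Christofides and Markstr\"om proved that with high probability the diameter is at most 2 when $p \geq \sqrt{(2+\eps)\log n/n}$ and exceeds 2 when $p \leq \sqrt{(1/4-\eps)\log n/n}$, and that neither constant can be improved.

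We give a short proof from first principles. Both bounds come from one elementary estimate for the probability that a random set is independent in a graph of bounded degree. The proof needs no correlation inequality, no representation theory and no selection of a set of almost independent vertices.

For random Latin square graphs, the same argument lowers their upper constant from 26 to 4.
\end{abstract}
\maketitle

\section{Introduction}

A subset $S$ of a finite group $G$ determines the Cayley graph $\Gamma(G;S)$, in which two distinct elements $g,h$ of $G$ are joined when $hg^{-1} \in S \cup S^{-1}$. We write $\Gamma \in \mathcal{G}(G,p)$ for the random graph obtained by putting each element into $S$ independently with probability $p$. Throughout, $n$ is the order of $G$, asymptotic statements refer to a sequence of groups with $n \to \infty$, and
\[
p_c = \sqrt{\frac{c\log n}{n}}.
\]

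The binomial random graph on $n$ vertices reaches diameter 2 at $(1+o(1))p_2$, see~\cite{Bol}. Christofides and Markstr\"om~\cite{CM} discovered that for Cayley graphs the constant depends on the group, and that its extreme values are $1/4$ and $2$. The purpose of this note is to give a simpler proof. We keep the numbering of the arXiv version of~\cite{CM}, whose main result consists of Theorems~\ref{upper} and~\ref{lower} together with their sharpness. In Theorems~\ref{upper}--\ref{criterion}, $\eps > 0$ is fixed and $\Gamma \in \mathcal{G}(G,p)$.

\begin{theorem}\label{upper}
For every $G$, if $p \geq p_{2+\eps}$ then $\diam \Gamma \leq 2$ with high probability.
\end{theorem}

Elementary abelian 2-groups show that the constant 2 is needed.

\begin{theorem}\label{cube}
If $G = \mathbb{Z}_2^k$ and $p \leq p_{2-\eps}$, then $\diam \Gamma > 2$ with high probability.
\end{theorem}

Next come the lower bounds for arbitrary groups and for abelian groups.

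\begin{theorem}\label{lower}
For every $G$, if $p \leq p_{1/4-\eps}$ then $\diam \Gamma > 2$ with high probability.
\end{theorem}

\begin{theorem}\label{abelian}
If $G$ is abelian and $p \leq p_{1/2-\eps}$, then $\diam \Gamma > 2$ with high probability.
\end{theorem}

These two constants are also attained. For a prime $q \equiv 3 \pmod 4$, let $G_q$ be the group of maps $t \mapsto at+b$ of $\mathbb{F}_q$ in which $a$ is a non-zero square. This example is taken from~\cite{CMS}.

\begin{theorem}\label{examples}
We have $\diam \Gamma \leq 2$ with high probability if $G$ is cyclic and $p \geq p_{1/2+\eps}$, and also if $G = G_q$ and $p \geq p_{1/4+\eps}$.
\end{theorem}

In~\cite{CM} the sharpness of $1/4$ is obtained instead by applying the following criterion to the symmetric groups. We do not need it for that purpose, but we prove it for completeness. Here $\cl(x)$ is the number of conjugates of $x$.

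\begin{theorem}\label{criterion}
Let $\eps < 1/4$, and suppose that the number of $x \in G$
\begin{itemize}
\item[(a)] with $x^2 = 1$ is $O(n^{(1+\eps)/2})$,
\item[(b)] with $\cl(x) \leq 1/\eps$ is $O(n^{(1+\eps)/2})$,
\item[(c)] with both properties is $O(n^{(1+\eps)/4})$.
\end{itemize}
If $p \geq p_{1/4+\eps}$, then $\diam \Gamma \leq 2$ with high probability.
\end{theorem}

The group can be replaced by an $n \times n$ Latin square $L$. For a set $S$ of symbols, the graph $\Gamma(L;S)$ on $\{1,\ldots,n\}$ joins distinct $i,j$ when $\{L_{ij},L_{ji}\}$ meets $S$. Choosing the symbols independently with probability $p$ gives the model $\mathcal{G}(L,p)$. The next statement appears in~\cite{CM} with 26 in place of 4.

\begin{theorem}\label{latin}
Let $\eps > 0$ and $\Gamma \in \mathcal{G}(L,p)$. With high probability, $\diam \Gamma \leq 2$ if $p \geq p_{4+\eps}$, and $\diam \Gamma > 2$ if $p \leq p_{1/4-\eps}$.
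\end{theorem}

We know of three earlier treatments of general groups. The original one~\cite{CM} proves the upper bound by dividing the paths of length two into five types and colouring a dependency graph, and the lower bound by the second moment method. The sequel~\cite{CM2} determines which constants occur as thresholds. Recently Christofides, Markstr\"om and Savvidou~\cite{CMS} extended the bounds to diameter $d$, using the inequalities of Kleitman and Janson. Taking $d=2$ in their argument gives the simplest earlier proof known to us.

All three meet the same obstacle in the lower bound: for some pairs $x,y$, the events that $x$ and $y$ are far from the identity are strongly correlated. They overcome it by forming an auxiliary graph of such pairs, bounding its degrees, extracting a large independent set, and counting far vertices only inside that set. In~\cite{CM2,CMS} the elements with many square roots are removed as well. (The obstacle is absent in abelian groups of odd order, for which Zhi~\cite{Zhi} has found the exact critical window.)

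Our main point is that nothing has to be removed. We count all the far vertices, giving each a weight which is essentially the reciprocal of its probability. The second moment then becomes a sum of exponentials of overlaps, and one use of convexity bounds it. The only other input is Lemma~\ref{indep}, which has a direct proof of a few lines and also gives the upper bound. The graphs $\Gamma_x$ that we use were introduced in~\cite{CM}. An upper estimate of the form~\eqref{ratio} below is \cite[Lemma~3.2]{CM2}, and the idea of working directly with the edge counts of $\Gamma_x$ and $\Gamma_x \cup \Gamma_y$ appears in~\cite{CMS}. Weighting by reciprocal probabilities is a familiar device elsewhere, for instance in percolation on trees~\cite{Lyons}.

Our proofs of all the theorems other than Theorem~\ref{criterion} apply unchanged when $\eps$ tends to zero, provided that $\eps \log n \to \infty$.

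The note is arranged as follows. Section~2 contains the probabilistic lemma and Section~3 defines the graphs to which it is applied. The lower bounds are proved in Section~4, and the upper bound and the remaining examples in Section~5. This completes the main result. Sections~6 and~7 deal with Theorems~\ref{criterion} and~\ref{latin}, and nothing else depends on them.

\section{Probabilistic Tools}

Let $V$ be a set of size $n$, and let $S$ contain each element of $V$ independently with probability $p \leq 1/2$. For a simple graph $H$ on $V$, write $e(H)$ for its number of edges and $B(H)$ for the event that $S$ spans no edge of $H$.

\begin{lemma}\label{indep}
If $H$ has maximum degree at most $16$, then
\begin{itemize}
\item[(a)] $\Pr(v \in S \mid B(H)) \leq p$ for every $v \in V$;
\item[(b)] $\Pr(B(H)) = \exp\{-p^2 e(H) + O(np^3)\}$, with an absolute implied constant.
\end{itemize}
\end{lemma}

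\begin{proof}
Condition on $B(H)$ and on $S \setminus \{v\}$. The probability that $v \in S$ is then $0$ if $S$ contains a neighbour of $v$, and $p$ otherwise. This gives (a).

For (b), let $H'$ be obtained from $H$ by deleting an edge $uv$, and let $W$ be the set of vertices adjacent in $H'$ to $u$ or to $v$. Condition on $B(H')$ and on $S \setminus \{u,v\}$. The probability that both $u$ and $v$ lie in $S$ is then $0$ if $S$ meets $W$, and $p^2$ otherwise. By (a), $\Pr(S \cap W \neq \emptyset \mid B(H')) \leq |W|p \leq 30p$. Hence
\[
\frac{\Pr(B(H))}{\Pr(B(H'))} = 1 - p^2 \Pr(S \cap W = \emptyset \mid B(H')) = \exp\{-p^2 + O(p^3)\}.
\]
Delete the at most $8n$ edges of $H$ one after another and multiply these ratios.
\end{proof}

Part (b) also follows from the inequalities of Kleitman and Janson~\cite{AS}. The argument above is modelled on Boppana and Spencer's proof of the latter~\cite{BS}, with the trivial part (a) taking the place of a correlation inequality.

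Enlarging $S$ cannot increase the diameter. It therefore suffices to prove each theorem with $\eps \leq 1$ and with $p$ equal to the stated bound, and so from now on we assume that $np^3 \to 0$.

\section{The graphs $\Gamma_x$}

For $x \in G \setminus \{1\}$, let $\Gamma_x$ be the simple graph on $G$ in which distinct $g,h$ are adjacent when $x$ is one of the eight products $g^{\pm1}h^{\pm1}$, $h^{\pm1}g^{\pm1}$. Solving for $h$, we see that the neighbours of $g$ are the elements other than $g$ among
\begin{equation}\label{nbrs}
x^{\pm1}g^{\pm1}, \qquad g^{\pm1}x^{\pm1}.
\end{equation}
In particular $xg$ is always a neighbour of $g$.

Put $B_x = B(\Gamma_x)$ and $Q(g) = \{g^{\pm1},g^{\pm2}\}$, and let $F_x$ be the event that $x$ is at distance greater than 2 from $1$ in $\Gamma$. Thus $F_x$ says that $x$ is not a product of at most two elements of $S \cup S^{-1}$. The following properties are now immediate.
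\begin{itemize}
\item[(P1)] All degrees in $\Gamma_x$ lie between 1 and 8, so $n/2 \leq e(\Gamma_x) \leq 4n$.
\item[(P2)] Each pair $\{g,h\}$ is an edge of $\Gamma_x$ for at most eight values of $x$.
\item[(P3)] $F_x$ holds if and only if $B_x$ holds and $S$ contains no $g$ with $x \in Q(g)$. Each $Q(g)$ has at most four elements.
\end{itemize}

\section{Proofs of Theorems~\ref{cube}, \ref{lower} and~\ref{abelian}}

The three theorems are instances of one inequality.

\begin{proposition}\label{second}
If every $\Gamma_x$ has at most $M$ edges, then
\[
\Pr(\diam \Gamma > 2) \geq \frac{1-o(1)}{1 + 8e^{p^2M}/n}.
\]
\end{proposition}

\begin{proof}
With $x$ and $y$ ranging over $G \setminus \{1\}$, let
\[
Z = \sum_x \frac{\mathbf{1}_{F_x}}{\Pr(B_x)}.
\]
By (P3) and Lemma~\ref{indep}(a),
\[
\E Z = \sum_x \Pr(F_x \mid B_x) \geq \sum_x \bigl(1 - p\,|\{g : x \in Q(g)\}|\bigr) \geq n - 1 - 4np = (1-o(1))n.
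\]

Let $c_{xy}$ be the number of edges shared by $\Gamma_x$ and $\Gamma_y$, where $x=y$ is allowed. The graph $\Gamma_x \cup \Gamma_y$ has maximum degree at most 16 and has $e(\Gamma_x) + e(\Gamma_y) - c_{xy}$ edges. As $B_x \cap B_y = B(\Gamma_x \cup \Gamma_y)$, Lemma~\ref{indep}(b) gives
\begin{equation}\label{ratio}
\frac{\Pr(B_x \cap B_y)}{\Pr(B_x)\Pr(B_y)} = (1+o(1))\,e^{p^2c_{xy}}
\end{equation}
uniformly in $x$ and $y$. Since $0 \leq c_{xy} \leq M$, convexity yields
\[
e^{p^2c_{xy}} \leq 1 + \frac{c_{xy}}{M}\,e^{p^2M},
\]
while (P2) yields $\sum_y c_{xy} \leq 8M$ for each $x$. Using $F_x \subseteq B_x$ and summing~\eqref{ratio}, we get
\[
\E Z^2 \leq (1+o(1))\bigl(n^2 + 8ne^{p^2M}\bigr).
\]
If $Z > 0$ then $\diam \Gamma > 2$, and $\Pr(Z>0) \geq (\E Z)^2/\E Z^2$ by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{cube}, \ref{lower} and~\ref{abelian}]
The list~\eqref{nbrs} has at most $D$ distinct members, where $D = 1$ for $\mathbb{Z}_2^k$, $D = 8$ for an arbitrary group and $D = 4$ for an abelian group. Apply Proposition~\ref{second} with $M = Dn/2$ and $p = p_{2/D-\eps}$. Then $e^{p^2M}/n = n^{-D\eps/2} \to 0$.
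\end{proof}

\section{Proofs of Theorems~\ref{upper} and~\ref{examples}}

\begin{proof}[Proof of Theorem~\ref{upper}]
Right multiplications are automorphisms of $\Gamma$, so the diameter exceeds 2 only if some $F_x$ occurs. By (P3) and Lemma~\ref{indep}(b),
\begin{equation}\label{union}
\Pr(\diam \Gamma > 2) \leq (1+o(1)) \sum_{x \neq 1} \exp\{-p^2e(\Gamma_x)\}.
\end{equation}
Since $e(\Gamma_x) \geq n/2$, for $p = p_{2+\eps}$ the sum is at most $n^{-\eps/2}$.
\end{proof}

For the examples we insert a better edge count into~\eqref{union}. Write $C(x)$ for the centraliser of $x$, so that $|C(x)| = n/\cl(x)$. Write $r(z)$ for the number of square roots of $z$, and note that $r(z^{-1}) = r(z)$.

\begin{lemma}\label{edges}
Let $x \neq 1$, $X = \{x,x^{-1}\}$ and $s = |X|$. Then
\begin{itemize}
\item[(a)] $e(\Gamma_x) \geq sn - r(x) - r(1) - r(x^2)$;
\item[(b)] $e(\Gamma_x) \geq 2sn - s^2|C(x)| - r(x) - 4r(1) - 4r(x^2)$.
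\end{itemize}
\end{lemma}

\begin{proof}
Take $A_g = Xg$ for (a) and $A_g = Xg \cup gX$ for (b). By~\eqref{nbrs}, every element of $A_g \cup A_g^{-1}$ other than $g$ is a neighbour of $g$, and $g$ itself lies in this set only if $g^2 \in X$. Summing the degrees gives
\[
e(\Gamma_x) \geq \sum_g |A_g| - \frac12 \sum_g |A_g \cap A_g^{-1}| - r(x).
\]
In (a) the first sum is $sn$. In (b) it is at least $2sn - s^2|C(x)|$, because for $u,v \in X$ the equation $ug = gv$ has at most $|C(x)|$ solutions $g$.

The second sum counts the triples $(g,\alpha,\beta)$ with $\alpha,\beta \in A_g$ and $\alpha\beta = 1$. With $a,b \in \{1,-1\}$, this equation takes one of four forms:
\begin{align*}
(x^ag)(x^bg) = 1 &\iff (gx^b)^2 = x^{b-a}, & (x^ag)(gx^b) = 1 &\iff g^2 = x^{-a-b},\\
(gx^a)(gx^b) = 1 &\iff (gx^a)^2 = x^{a-b}, & (gx^a)(x^bg) = 1 &\iff g^2 = x^{-a-b}.
\end{align*}
Each form has $2r(1) + 2r(x^2)$ solutions $(g,a,b)$, and in (a) only the first form occurs.
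\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
In a cyclic group $r(z) \leq 2$ for all $z$, so $e(\Gamma_x) \geq sn - 6$ by Lemma~\ref{edges}(a). Also $s = 2$ for all $x \neq 1$ with at most one exception. For $p = p_{1/2+\eps}$ the sum in~\eqref{union} is therefore $O(n^{-2\eps} + n^{-1/2})$.

The order $q(q-1)/2$ of $G_q$ is odd, so here $r(z) = 1$ and $s = 2$ always. A non-trivial translation commutes only with translations. Any other $x \neq 1$ has a unique fixed point, which $C(x)$ must fix. In both cases $|C(x)| \leq q = O(\sqrt n)$, so $e(\Gamma_x) \geq 4n - O(\sqrt n)$ by Lemma~\ref{edges}(b). For $p = p_{1/4+\eps}$ the sum in~\eqref{union} is therefore $O(n^{-4\eps})$.
\end{proof}

\section{Proof of Theorem~\ref{criterion}}

To apply Lemma~\ref{edges} we must bound $r(x^2)$. In~\cite{CM} characters are used to show that $r(z) \leq \sqrt{nk}$, where $k$ is the number of conjugacy classes. For fixed $\eps$ the hypotheses do not force this bound to be $o(n)$, as extraspecial $q$-groups with a fixed prime $q > 1/\eps$ show. We use the following lemma instead. Its proof combines the averaging in Szemer\'edi's cube lemma~\cite{Sz} with a coset argument in the manner of Liebeck and MacHale~\cite{LM}.

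\begin{lemma}\label{roots}
Fix $\eps > 0$. If the set $T = \{u \in G : |C(u)| > \eps n\}$ has size $o(n)$, then $\max_z r(z) \leq (\eps + o(1))n$.
\end{lemma}

\begin{proof}
Let $R$ be the set of square roots of some element, with $|R| \geq \eps n$, and fix a positive integer $t$. It is enough to show that $|R| \leq (\eps + 1/t)n$ once $n$ is large.

Starting from $R_0 = R$, for $i = 1,\ldots,t$ choose $u_i \notin \bigcup_{j<i} Tu_j$ so that the set $R_i = R_{i-1} \cap R_{i-1}u_i^{-1}$ has size $\Omega(n)$. This is possible because $\sum_u |R_{i-1} \cap R_{i-1}u^{-1}| = |R_{i-1}|^2$, and the excluded values of $u$ contribute only $o(n^2)$. Take $a \in R_t$ and put
\[
I = a^{-1}R = \{u : (au)^2 = a^2\} = \{u : a^{-1}ua = u^{-1}\}.
\]
The last description shows that a product of two elements of $I$ lies in $I$ if and only if they commute. By construction $I$ contains every $u_i$ and every $u_iu_j$ with $j<i$. Hence $u_1,\ldots,u_t$ generate an abelian subgroup $A \subseteq I$.

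Let $v \in G$. If $u,u' \in A$ and $uv,u'v \in I$, then $u'u^{-1}$ commutes with $uv$, and hence with $v$. So $\{u \in A : uv \in I\}$ is contained in one coset of $K = A \cap C(v)$. Let $U = u_iu_j^{-1}$, with $i,j$ independent and uniform in $\{1,\ldots,t\}$. If $\pi$ is the distribution of $u_iK$ in $A/K$, then for each $\gamma \in A/K$ the Cauchy--Schwarz inequality gives
\[
\Pr(U \in \gamma) = \sum_{\delta \in A/K} \pi(\gamma\delta)\pi(\delta) \leq \sum_{\delta \in A/K} \pi(\delta)^2 = \Pr(U \in K).
\]
Thus $\Pr(Uv \in I) \leq \Pr(U \in C(v))$, and summing over $v$ we find $|R| = |I| \leq \E|C(U)|$. Since $U \notin T$ whenever $i \neq j$, this is at most $\eps n + n/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $p = p_{1/4+\eps}$. Hypothesis (a) gives $r(1) = o(n)$, and hypothesis (b) with Lemma~\ref{roots} gives $r(x^2) \leq (\eps+o(1))n$. Since $\sum_x r(x) = n$, at most $\log n$ elements have $r(x) > n/\log n$, and by (P1) they contribute at most $n^{-1/8}\log n$ to the sum in~\eqref{union}. For the other $x \neq 1$ we use Lemma~\ref{edges}(b) in the first two rows below and Lemma~\ref{edges}(a) in the last two.
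\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 & \text{number of } x & e(\Gamma_x)/n \text{ at least} & \text{contribution at most}\\ \hline
x^2 \neq 1,\ \cl(x) > 1/\eps & O(n) & 4 - 8\eps - o(1) & n^{-2\eps(1-4\eps)+o(1)}\\
x^2 = 1,\ \cl(x) > 1/\eps & O(n^{(1+\eps)/2}) & 2 - \eps - o(1) & n^{-\eps(5/4-\eps)+o(1)}\\
x^2 \neq 1,\ \cl(x) \leq 1/\eps & O(n^{(1+\eps)/2}) & 2 - \eps - o(1) & n^{-\eps(5/4-\eps)+o(1)}\\
x^2 = 1,\ \cl(x) \leq 1/\eps & O(n^{(1+\eps)/4}) & 1 - o(1) & n^{-3\eps/4+o(1)}
\end{array}
\]
As $0 < \eps < 1/4$, all four contributions tend to zero.
\end{proof}

\section{Proof of Theorem~\ref{latin}}

Write $T_{ij} = \{L_{ij},L_{ji}\}$. For a given vertex $i$ and symbol $g$, at most two vertices $j$ have $g \in T_{ij}$. Fix a vertex $w$ to play the part of the identity. For $x \neq w$, let $\Gamma_x$ join two distinct symbols when, for some $y \in \{1,\ldots,n\}$, one of them lies in $T_{wy}$ and the other in $T_{xy}$. Let $Q(g)$ be the set of vertices at distance 1 or 2 from $w$ in $\Gamma(L;\{g\})$. We check (P1)--(P3).

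To find a neighbour $h$ of $g$ in $\Gamma_x$, we decide which of the two symbols lies in $T_{wy}$, then choose $y$, then choose $h$. Each step has at most two options, so the degree is at most 8. It is at least 1 because $g = L_{wy}$ for some $y$, and then $L_{xy} \neq g$ is a neighbour. This is (P1). The same count, with $g,h$ given and $x$ chosen last, proves (P2).

If $S$ spans an edge of $\Gamma_x$, then either $wyx$ is a path in $\Gamma$, or $y \in \{w,x\}$ and $w$ is adjacent to $x$. Conversely, a path of length at most 2 from $w$ to $x$ is produced either by two distinct symbols of $S$, which form an edge of $\Gamma_x$, or by a single $g \in S$, in which case $x \in Q(g)$. Also $|Q(g)| \leq 4$, since $\Gamma(L;\{g\})$ has maximum degree at most 2. This is (P3).

The proof of Proposition~\ref{second} used only (P1)--(P3), so taking $M = 4n$ gives the lower bound. For the upper bound, (P1), (P3) and Lemma~\ref{indep}(b) show that any two given vertices are at distance greater than 2 with probability at most $(1+o(1))e^{-np^2/2}$. For $p = p_{4+\eps}$ the sum over all pairs is $O(n^{-\eps/2})$. \qed

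\end{document}
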